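\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Dist}{\mathcal{N}_{n,K,p}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{The mean number of asynchronous attractors\\ in random Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expected number of attractors of a Kauffman network whose $n$ nodes are updated one at a time. We prove that at criticality this number is $\Theta(n^{1/6})$, for every number $K\ge2$ of inputs per node. This determines the exponent left open by Greil and Drossel in 2005. We also find the limit of the expectation in the ordered phase, and show that it is at most $1+n/2$ for all values of the parameters, including the chaotic phase.
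\end{abstract}

\section{Introduction}

A Boolean network on a set $V$ of $n$ nodes gives each node $v$ a \emph{rule} $f_v:\{0,1\}^V\to\{0,1\}$. A \emph{state} is a vector $x\in\{0,1\}^V$. To \emph{update} $v$ is to replace $x_v$ by $f_v(x)$. Repeated updates eventually confine the state to a set that it never leaves, called an attractor.

Kauffman \cite{Kauffman} proposed random Boolean networks as a model of gene regulation in which attractors stand for cell types. The growth of the number of attractors with $n$ has been a central question about the model ever since.

We work with the standard distribution, denoted by $\Dist$. Every node $v$ has $K$ \emph{slots}, and each slot receives an \emph{input} chosen uniformly from $V$. The node also receives a \emph{table} $\varphi_v:\{0,1\}^K\to\{0,1\}$, each of whose entries is $1$ with probability $p\in(0,1)$. All choices are independent, and $f_v$ applies the table to the values of the inputs. The parameter
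\[
\lambda=2Kp(1-p)
\]
is the expected number of slots to which a rule is sensitive at a given state. The network is called \emph{ordered} if $\lambda<1$, \emph{critical} if $\lambda=1$, and \emph{chaotic} if $\lambda>1$ \cite{DP}. Kauffman's original choice, $K=2$ and $p=1/2$, is critical.

The answer to the question depends on how updates are scheduled. If all nodes are updated in parallel, the attractors are the periodic orbits of the map $x\mapsto(f_v(x))_{v\in V}$. Early simulations suggested about $\sqrt n$ of them in Kauffman's case, but their mean number grows faster than every power of $n$ \cite{ST}. Many of these orbits rely on perfect synchrony, which real networks lack. This leads to the dynamics defined next.

\subsection{Asynchronous Updates}

The asynchronous dynamics \cite{HB} is the following Markov chain.

\begin{quote}\tt
Asynchronous Dynamics(network $f$, state $x$):\\
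1. choose a node $v$ uniformly at random.\\
2. replace $x_v$ by $f_v(x)$, and return to step 1.
\end{quote}

A set of states is \emph{closed} if no update leads out of it. An \emph{attractor} is a minimal nonempty closed set, that is, a recurrent class of the chain. We write $A=A(f)$ for the number of attractors. A node is \emph{frozen} if it has the same value in all states of all attractors.

Greil and Drossel \cite{GD} argued that in Kauffman's case $\E[A]$ grows as a power of $n$. Their argument, which rests on the typical structure of the network, suggests that the exponent is at most $\ln4\approx1.39$. Rozum, G\'omez Tejeda Za\~nudo, Gan, Deritei and Albert \cite{Rozum} describe its value as a long-standing open question, and estimate it as $0.12\pm0.05$ from networks with up to $16{,}384$ nodes.

\subsection{Main Results}

We show that the exponent is $1/6$, and that it is the same for every $K\ge2$. The estimate is uniform over the ordered phase and the critical point.

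\begin{thm}\label{thm:main}
For every $K\ge2$ there are constants $c,C>0$ for which the following holds. Let $f$ be drawn from $\Dist$ with $\lambda\le1$, and let $w=1-\lambda+n^{-1/3}$.
\begin{enumerate}
\item We have $c\,w^{-1/2}\le\E[A]\le C\,w^{-1/2}$. In particular, $\E[A]=\Theta(n^{1/6})$ when $\lambda=1$.
\item If $p$ is fixed and $\lambda<1$, then $\E[A]\to(1-\lambda)^{-1/2}$ as $n\to\infty$.
\item For every $t\ge0$, with probability at least $1-Ce^{-ct}$ all but at most $t\,w^{-2}$ nodes are frozen.
\end{enumerate}
\end{thm}

Our second result needs no restriction on the parameters.

\begin{thm}\label{thm:all}
For all $n$, $K$ and $p$, a network drawn from $\Dist$ satisfies $\E[A]\le1+n/2$. The same bound holds whenever the rules are independent copies of a random function $F:\{0,1\}^V\to\{0,1\}$ that has the same distribution as $1-F$.
\end{thm}

\begin{rem}
Some authors require the inputs of each node to be distinct. For fixed $K$ this amounts to conditioning on an event whose probability is bounded away from zero. Hence the upper bound in Theorem~\ref{thm:main}(a), and part (c), hold in that model too.
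\end{rem}

Parallel updates give a very different answer.

\begin{prop}\label{prop:parallel}
Let $K\ge2$ be fixed and $\lambda=1$. The expected number of periodic orbits under parallel updates is $e^{\Theta(n)}$.
\end{prop}

This strengthens the superpolynomial bound of Samuelsson and Troein \cite{ST}. For critical networks with one input per node, exponential growth was established by Fink and Sheldon \cite{FS}. The proof of Proposition~\ref{prop:parallel} uses only networks of exponentially small probability, which shows the difficulty in Theorem~\ref{thm:main}(a). A network may have as many as $2^n$ attractors, so knowing the structure of typical networks does not suffice to bound the mean.

\medskip

Our plan comes from the analysis of Warning Propagation on planted formulas by Feige, Mossel and Vilenchik \cite{FMV}. They find a core of variables that keep one another at their planted values, whatever happens elsewhere. After substituting these values they are left with trees and cycles, and on a cycle sequential updates remove the oscillations that parallel updates preserve. Nothing is planted in $\Dist$, but computing an expectation lets us plant the core ourselves. Two new problems arise. We must account for every attractor, rather than for one run of an algorithm. We must also handle the rare networks in which the non-core part is far from unicyclic. Our tool for both is a weighting of the states, which also yields Theorem~\ref{thm:all}.

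Frozen nodes have long been studied in the physics literature, usually by propagating the values of constant rules \cite{Flyvbjerg}. The scale $n^{2/3}$ for the number of remaining nodes was derived in this way in \cite{KMD,MD,SS}. For $K>4$ that procedure fails to find the core of a critical network \cite{Moller}, and our proof of Theorem~\ref{thm:main}(c) does not use it. The role of loops goes back to \cite{FK}, and for asynchronous updates to \cite{GD}, which is the closest earlier work. Fixed points, the simplest attractors, are studied in \cite{HB,MTBD}. We know of no earlier subexponential bound on $\E[A]$ with a complete proof, for either critical or chaotic networks with $K\ge 2$.

\medskip

One may ask for the true order of $\E[A]$ in the chaotic phase. We do not determine it. The proof of Theorem~\ref{thm:main} uses the fact that a small disturbance stays small, and this fails when $\lambda>1$.

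\subsection{Organization of the paper}

Section~\ref{sec:outline} explains the argument informally. Section~\ref{sec:properties} develops the properties of random networks that we need. Section~\ref{sec:proofs} derives the three results from them. One estimate, on the network outside the core, is proved separately in Section~\ref{sec:deferred}.

\section{Proof Outline}\label{sec:outline}

Consider first a directed cycle in which each node copies or negates its predecessor. Under parallel updates a pattern travels around the cycle forever, so there are exponentially many orbits. Under asynchronous updates one node can overwrite all the others. Two attractors remain if the number of negations is even, and one if it is odd.

To see where the exponent comes from, let $\lambda=1$ and make two false assumptions.
\begin{enumerate}
\item Propagating the constant rules always fixes all but $m=n^{2/3}$ nodes.
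\item Each of these $m$ nodes copies or negates a single, uniformly random node among them.
\end{enumerate}
The remaining nodes then form a random mapping. About $\ell=\sqrt m$ of them lie on cycles, where they form a random permutation. Each cycle contributes a factor $3/2$ on average, so the expected number of attractors is
\[
\E\bigl[(3/2)^{\text{number of cycles}}\bigr]=\prod_{i=1}^{\ell}\Bigl(1+\frac1{2i}\Bigr)=\Theta(\sqrt\ell)=\Theta(n^{1/6}).
\]

The first assumption fails badly for large $K$, where propagation stops with linearly many nodes left. We therefore consider all partial assignments that sustain themselves, however they might be found. Conditioning on one of them gives a planted distribution with independent rules. We show that the expected number of maximal ones that leave $m$ nodes free is at most $Cn^{-1/3}m^{-1/2}e^{-cm^3/n^2}$, for $m$ up to a small multiple of $n$.

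The second assumption fails for a fraction of order $m/n$ of the free nodes. When $m\gg n^{2/3}$, on the order of $m^3/n^2$ such nodes lie on cycles, and each could double the number of attractors. This gain has the same exponential order as the cost just stated, so the obvious bound is too weak. We show that the gain is in fact only $\exp(O(\sqrt{m^3/n^2}))$.

For this we hold all nodes still and release them one at a time, revealing each rule as its node is released. Every state receives a weight, in such a way that each attractor has total weight at least $2^n$. The expected weight grows only when moving the new node would disturb nodes that were previously at rest. Whenever the new node does move, the disturbed nodes stay in motion from then on. There is only a limited supply of them, and this limits the growth.

The same weights show that almost every attractor is set in motion by few nodes. For $\lambda\le1$, a few nodes are exponentially unlikely to disturb many others. Thus the partial assignments described above account for all attractors, up to an exponentially small expected number.

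\section{Properties of a Random $\Dist$ Network}\label{sec:properties}

\subsection{Preliminaries}

The letters $c$ and $C$ denote positive constants that depend only on $K$ and may change from line to line. We write $(m)_k=m(m-1)\cdots(m-k+1)$. For $\eta\le1/2$, there are at most $e^{\ent(\eta)n}$ subsets of $V$ of size at most $\eta n$, where the entropy $\ent(\eta)$ tends to $0$ with $\eta$. We use Hoeffding's inequality $\Pr[\Bin(n,q)\ge nq+t]\le e^{-2t^2/n}$ for $t\ge0$.

We first make the distribution symmetric. Choose $\sigma\in\{0,1\}^V$ uniformly and replace $f_v(x)$ by $f_v(x\oplus\sigma)\oplus\sigma_v$. This only renames the states. Its effect on $\varphi_v$ is to permute the entries, which preserves their distribution, and then to negate the table if $\sigma_v=1$. \emph{We may therefore assume that each table is negated according to an independent fair coin.} The \emph{unsigned rule} of $v$ consists of its inputs and the pair $\{\varphi_v,1-\varphi_v\}$. Given all unsigned rules, the choices within the pairs, called \emph{signs}, are independent and fair. Revealing a rule means revealing its inputs and its table.

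We need the following ballot theorem.

\begin{thm}[Tak\'acs \cite{Takacs}]\label{thm:ballot}
Let $k_1,\dots,k_J$ be exchangeable nonnegative integer random variables with sum $T$. Then
\[
\Pr[k_1+\dots+k_j<j\text{ for all }1\le j\le J]=\E[\max(0,1-T/J)].
\]
\end{thm}

The next lemma is a device familiar from bootstrap percolation \cite{JLTV}; see also \cite{SS}.

\begin{lem}\label{lem:exposure}
Let $V'$ be a set of size $N$, and let $(\omega_v)_{v\in V'}$ be independent. For $S\subseteq V'$ let $I(S)\subseteq V'$ be a random set, increasing in $S$. Suppose that the event $v\in I(S)$ is determined by $\omega_v$ and has probability $h(|S|/N)$. Starting from a fixed set, form an increasing or a decreasing chain of sets $S_j$ with $|S_j|=j$, choosing each new set as a function of the sets $I(S_i)$ seen so far. Then $(I(S_j))_j$ has the same distribution as $(\{v:\xi_v\le h(j/N)\})_j$, where the $\xi_v$ are independent and uniform in $[0,1]$.
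\end{lem}

\begin{proof}
Fix a nested sequence $(I_j)$. It determines a chain $(S_j)$, and the process produces $(I_j)$ exactly when $I(S_j)=I_j$ along this fixed chain. This event prescribes, for each $v$, the least $j$, if any, with $v\in I(S_j)$. These conditions are independent, and each has the same probability as the corresponding condition on $\xi_v$.
\end{proof}

\subsection{Weighted States}\label{sec:weights}

In this subsection we assume only that the rules are independent copies of a random rule $F$ whose distribution is invariant under negation. For a nonempty set of states $R$ let
\[
\rho(R)=\Pr[F\text{ is not constant on }R].
\]
This is a deterministic increasing function of $R$.

Reveal the rules in an order $v_1,\dots,v_n$, where $v_k$ may depend on the rules of $v_1,\dots,v_{k-1}$. Given these rules, the rule of $v_k$ is distributed as $F$. We write $\E_{k-1}$ for the corresponding conditional expectation. A \emph{$k$-attractor} is a minimal nonempty set of states closed under updates of $v_1,\dots,v_k$. Distinct $k$-attractors are disjoint. Let $R_k(x)$ be the set of states reachable from $x$ by such updates, and let $\rho_k=\rho(R_k(x))$. Then $0=\rho_0\le\rho_1\le\dots\le\rho_n\le1$.

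\begin{defn}\label{def:weight}
Fix a state $x$ and a step $k$. Let $R=R_{k-1}(x)$ and $b=x_{v_k}$. Among the states obtained by flipping $v_k$ in a state of $R$, let $x'$ be the lexicographically first that minimizes $\rho(R\cup R_{k-1}(x'))$. Put $R'=R_{k-1}(x')$ and $\delta_k=\rho(R\cup R')-\rho(R)$, and define
\[
W_k(x)=\begin{cases}
2&\text{if }f_{v_k}\equiv b\text{ on }R,\\
0&\text{if }f_{v_k}\equiv1-b\text{ on }R\cup R',\\
1&\text{otherwise.}
\end{cases}
\]
The \emph{weight} of $x$ after $k$ steps is $\Pi_k(x)=W_1(x)\cdots W_k(x)$. The node $v_k$ is \emph{exceptional} if $f_{v_k}\equiv1-b$ on $R$ but not on $R'$. We denote the set of exceptional nodes by $X=X(x)$.
\end{defn}

Note that $R$, $R'$ and $\delta_k$ are determined by the first $k-1$ rules.

\begin{lem}\label{lem:mass}
Every $k$-attractor $\B$ satisfies $\sum_{x\in\B}\Pi_k(x)\ge2^k$.
\end{lem}

\begin{proof}
We use induction on $k$. The $0$-attractors are single states, and $\Pi_0=1$.

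Let $k\ge1$, let $\B'\subseteq\B$ be a $(k-1)$-attractor, and let $x\in\B'$. Then $R=\B'$ in Definition~\ref{def:weight}. Suppose that $W_k(x)=0$. Updating $v_k$ then flips it in every state of $R$, so $R'\subseteq\B$. The same update changes no state of $R'$, so $R'$ is closed under updates of $v_1,\dots,v_k$. As $R'$ is disjoint from $R$, this contradicts the minimality of $\B$. Hence $W_k\ge1$ on $\B'$.

If $v_k$ is constant on $\B$, then $f_{v_k}$ equals that constant on $\B$. So $W_k=2$ on $\B'$, and $\B'$ alone contributes at least $2\cdot2^{k-1}$. Otherwise the value of $v_k$ splits $\B$ into two nonempty parts, each closed under updates of $v_1,\dots,v_{k-1}$. Each part contains a $(k-1)$-attractor, which contributes at least $2^{k-1}$.
\end{proof}

\begin{lem}\label{lem:step}
Fix $x$ and condition on the first $k-1$ rules.
\begin{enumerate}
\item With probability $(1-\rho_{k-1})/2$ we have $W_k=2$, and then $\rho_k=\rho_{k-1}$. With probability $\rho_{k-1}+\delta_k/2$ we have $W_k=1$, and then $\rho_k\ge\rho_{k-1}+\delta_k$.
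\item Let $W_k^0=W_k\ind\{v_k\notin X\}$. The values of $W_k^0$ for a rule and for its negation add up to $2$.
\item Let $\psi\in[0,B]$ be a function of the first $k$ rules that is unchanged when the last one is negated. For all $\alpha>0$ and $z\ge1$,
\[
\E_{k-1}\bigl[W_k\,z^{\ind\{v_k\in X\}}e^{-\alpha(\rho_k-\rho_{k-1})}\psi\bigr]\le\E_{k-1}[\psi]+\frac{zB}{4\alpha}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The rule is constant on $R$ with probability $1-\rho_{k-1}$. It is constant on $R$ but not on $R\cup R'$ with probability $\delta_k$. In both cases the two possible constants are equally likely. This gives the probabilities in (a), and shows that $v_k$ is exceptional with probability $\delta_k/2$.

If $W_k=2$ then $R_k(x)=R$. If $W_k=1$ then updating $v_k$ flips it in some state of $R$, producing a state $x''$. Thus $R_k(x)\supseteq R\cup R_{k-1}(x'')$, and the choice of $x'$ gives $\rho_k\ge\rho_{k-1}+\delta_k$.

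In (b), the two values are $2$ and $0$ if the rule is constant on $R$, and both are $1$ otherwise.

The variable in (c) is at most $W_k^0\psi+zBe^{-\alpha\delta_k}\ind\{v_k\in X\}$. By (b), the first term has conditional mean $\E_{k-1}[\psi]$. The second has conditional mean $zB\delta_ke^{-\alpha\delta_k}/2\le zB/(4\alpha)$.
\end{proof}

\subsection{Stable Cubes}

For the rest of this section $K\ge2$ is fixed, $\eps=1-\lambda\ge0$, and $n$ is large in terms of $K$.

A \emph{cube} is a vector $y\in\{0,1,*\}^V$, identified with the set of states that agree with it outside $U(y)=\{v:y_v=*\}$. The nodes of $U(y)$ are \emph{free}, and their number is the \emph{dimension} of $y$. Substitute the values of $y$ into those slots of $v$ whose inputs are not free, and regard the other slots as distinct variables. Let $f_v^*(y)$ be the value of the restricted table if it is constant, and $*$ otherwise. The map $f^*$ is monotone: $y\subseteq y'$ implies $f^*(y)\subseteq f^*(y')$.

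\begin{defn}
A cube $y$ is a \emph{trap} if $f^*(y)\subseteq y$, and it is \emph{stable} if $f^*(y)=y$.
\end{defn}

Such three-valued evaluation is classical \cite{Eichelberger}, and traps are a version of the trap spaces of \cite{KBS}. Here $f^*$ takes the place of Warning Propagation.

Traps are closed sets of states. By monotonicity, a nonempty intersection of traps is a trap. Thus each attractor lies in a smallest trap $y$, its \emph{hull}. The hull is stable. Indeed, if $f_v^*(y)\ne*$, then one update gives $v$ this value permanently, so the attractor lies in $f^*(y)$. By monotonicity $f^*(y)$ is a trap, and hence it equals $y$.

A table restricted to $d$ free slots is nonconstant with probability $\theta_d=1-p^{2^d}-(1-p)^{2^d}$. Here $\theta_0=0$, $\theta_1=\lambda/K$, $\theta_2=2\theta_1-\theta_1^2/2$, and $\theta_d\le2^d\theta_1$. For a cube of dimension $un$, the probability that $f_v^*(y)=*$ is therefore
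\[
g(u)=\sum_{d=1}^K\binom Kdu^d(1-u)^{K-d}\theta_d=\lambda u-\frac{K-1}{4K}\lambda^2u^2+O(u^3),
\]
uniformly in $p$. Considering $\lambda\ge1/2$ and $\lambda<1/2$ separately, we find $u_0=u_0(K)\in(0,1/2]$ such that
\begin{equation}\label{eq:g}
cu(\eps+u)\le u-g(u)\le Cu(\eps+u)\quad\text{and}\quad g(u)\ge\lambda u/2\qquad(0\le u\le u_0).
\end{equation}
Let $M=\lfloor u_0n\rfloor$, and call a cube \emph{small} if its dimension is at most $M$. Whenever $m$ denotes a dimension, we write
\[
u=m/n,\qquad\gamma=\sqrt m\,(\eps+u).
\]

\begin{prop}\label{prop:stable}
Let $s_m$ be the expected number of stable cubes of dimension $m\le M$. Then
\[
s_m=\Pr[\Bin(n,g(u))=m]\le C(m+1)^{-1/2}e^{-c\gamma^2}.
\]
If $\lambda\ge1/2$, then also $s_m\ge c(m+1)^{-1/2}e^{-C\gamma^2}$.
\end{prop}

\begin{proof}
Write $g=g(u)$. Each of the $\binom nm2^{n-m}$ cubes is stable with probability $g^m((1-g)/2)^{n-m}$. This gives the identity, and $s_0=1$. For $m\ge1$ we have $s_m=\Pr[\Bin(n,u)=m]\,e^{-n\mathrm{KL}(u\|g)}$, and the first factor is $\Theta(m^{-1/2})$. Since $g\le u$, the binary relative entropy satisfies
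\[
\frac{(u-g)^2}{2u}\le\mathrm{KL}(u\|g)\le\frac{(u-g)^2}{g(1-g)}.
\]
Both bounds now follow from \eqref{eq:g}.
\end{proof}

\subsection{Large Avalanches}

For a state $x$ and $S\subseteq V$, let $x^S$ be the cube obtained by freeing the nodes of $S$. The \emph{avalanche} $\cl_x(S)$ is obtained by repeatedly adding to $S$ a node $v$ with $f_v^*(x^S)=*$, as long as there is one. By monotonicity the order does not matter. The avalanche depends neither on the signs nor on the values of $x$ in $S$. In particular, $y^S$ and $\cl_y(S)$ are defined for every cube $y$ with $U(y)\subseteq S$.

\begin{lem}\label{lem:avalanche}
There is $\eta=\eta(K)>0$ such that, for every $x$ and every $S$ with $|S|\le\eta n$,
\[
\Pr[|\cl_x(S)|>M]\le e^{-2\ent(\eta)n-cn}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:g}, $M-ng(M/n)\ge2c_0n$ for some $c_0=c_0(K)>0$. Choose $0<\eta\le c_0$ with $2\ent(\eta)\le c_0^2$. Let $I(S')=\{v:f_v^*(x^{S'})=*\}$. Grow a chain from $S$ by adding to $S_j$ the first node of $I(S_j)\setminus S_j$, or the first node outside $S_j$ if there is none. If $|\cl_x(S)|>M$, the second option is not used before size $M$, and so $S_M\setminus S\subseteq I(S_M)$. By Lemma~\ref{lem:exposure}, $|I(S_M)|$ has distribution $\Bin(n,g(M/n))$. It is at least $M-\eta n$ with probability at most $e^{-2c_0^2n}$.
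\end{proof}

Fix this $\eta$. Call a cube $y$ \emph{leaky} if $|\cl_y(S)|>M$ for some $S\supseteq U(y)$ with $|S|\le\eta n$.

\begin{prop}\label{prop:rare}
Each of the following has expectation at most $e^{-cn}$:
\begin{enumerate}
\item the number of leaky stable cubes;
\item the number of attractors whose hull is not small.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Fix $U\subseteq S$ with $|S|\le\eta n$. There are $2^{n-|U|}$ cubes $y$ with $U(y)=U$. Given the unsigned rules, each is stable with probability at most $2^{-(n-|U|)}$. The unsigned rules determine $\cl_y(S)$. Apply Lemma~\ref{lem:avalanche} and sum over the at most $e^{2\ent(\eta)n}$ pairs $(U,S)$.

(b) Use the weights for a fixed order of the nodes. We claim that if $\Pi_n(x)>0$, then $y=x^{\cl_x(X)}$ is a trap, where $X=X(x)$. We show by induction on $k$ that $f^*_{v_k}(y)=x_{v_k}$ whenever $v_k$ is not free in $y$. The induction hypothesis gives $R_{k-1}(x)\subseteq y$. Since $v_k$ is outside the avalanche, $f^*_{v_k}(y)$ is a constant, and $f_{v_k}$ equals it on $R_{k-1}(x)$. If this constant were $1-x_{v_k}$, then $W_k=0$ or $v_k\in X$. Both are excluded, which proves the claim.

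A trap that contains a state of an attractor contains its hull. By Lemma~\ref{lem:mass}, the number of attractors in (b) is thus at most
\[
2^{-n}\sum_x\Pi_n(x)\,\ind\{|\cl_x(X(x))|>M\}.
\]
Fix $x$. Iterating Lemma~\ref{lem:step}(c) with $\psi=1$, $z=e$ and $\alpha=\sqrt n$, and using $\rho_n\le1$, gives $\E[\Pi_ne^{|X|}]\le e^{2\sqrt n}$. So the case $|X|>\eta n$ contributes at most $e^{2\sqrt n-\eta n}$.

For a fixed set $S$ we have $\Pi_n\ind\{X=S\}\le\prod_{k:v_k\notin S}W_k^0$. Condition on all unsigned rules and average over the signs, starting from the last. By Lemma~\ref{lem:step}(b) the product has conditional mean $1$. The case $|X|\le\eta n$ therefore contributes at most
\[
\sum_{|S|\le\eta n}\Pr[|\cl_x(S)|>M]\le e^{-cn}.\qedhere
\]
\end{proof}

\subsection{The Core Nodes}

A \emph{maximal cube} is a small stable cube that is contained in no other small stable cube. Its \emph{core} is the set of nodes that are not free. Every attractor with a small hull lies in a maximal cube. We test maximality with the following observation.

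\begin{lem}\label{lem:extend}
Let $y$ be stable, let $S\supseteq U(y)$, and let $y'=y^{\cl_y(S)}$. If $f_v^*(y')=*$ for all $v\in S\setminus U(y)$, then $y'$ is stable.
\end{lem}

\begin{proof}
By monotonicity $f^*(y')\supseteq f^*(y)=y$. So $f_v^*(y')=*$ for $v\in U(y)$. The same holds for the other nodes of $S$ by assumption, and for the rest of the avalanche by its definition. For $v$ outside the avalanche $f_v^*(y')$ is a constant, and the inclusion shows that it is $y_v$.
\end{proof}

\begin{prop}\label{prop:maximal}
The expected number $b_m$ of maximal cubes of dimension $m\le M$ satisfies
\[
b_m\le Cw\,(m+1)^{-1/2}e^{-c\gamma^2}.
\]
\end{prop}

\begin{proof}
Fix $y$ of dimension $m$ and condition on its being stable. The rules remain independent. Let $V'=V\setminus U(y)$ and $N=|V'|\ge n/2$. The unsigned rule of $v\in V'$ is conditioned only on $f_v^*(y)\ne*$. Call a slot of such a node \emph{pivotal} if its input is in $V'$ and freeing this slot too makes the restricted table nonconstant. The pivotal slots define a digraph $G$ on $V'$.

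Suppose that $m+1\le\eta n$, that $y$ is not leaky, and that $G$ has a directed cycle through a node $v$. The avalanche of $U(y)\cup\{v\}$ contains the whole cycle, including a pivotal input of $v$. By Lemma~\ref{lem:extend}, $y$ is not maximal. We therefore bound the probability that $G$ is acyclic.

Let $\Delta$ be the number of pivotal slots of a node. Given $\Delta$, their inputs are independent and uniform in $V'$. Counting only rules with no input in $U(y)$ gives $\E[\Delta]\ge\lambda(1-u)^K$. Let $I(S)$ be the set of nodes with a pivotal input in $S$. The hypotheses of Lemma~\ref{lem:exposure} hold with $h(z)=1-\E[(1-z)^\Delta]$, and
\[
h'(z)\ge\lambda(1-u)^K(1-z)^K\ge\lambda-Ku-Kz.
\]
Starting from $S_N=V'$, remove from $S_j$ its first node outside $I(S_j)$, or its first node if there is none. If $G$ is acyclic, the first option is always available, and then $I(S_j)\subsetneq S_j$ for all $j\ge1$. Hence
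\[
\Pr[G\text{ is acyclic}]\le\Pr\bigl[\,|\{v:\xi_v\le h(j/N)\}|<j\text{ for all }1\le j\le N\bigr].
\]
Put $J=\lceil n^{2/3}\rceil$ and $\pi=\lambda-Ku-KJ/N$. If $\pi>0$, choose an interval of length $\pi/N$ inside $(h((j-1)/N),h(j/N)]$ for each $j\le J$, and let $k_j$ count the $\xi_v$ in it. These counts are exchangeable. Their sum has mean $\pi J$ and variance at most $J$. Theorem~\ref{thm:ballot} gives
\[
\Pr[G\text{ is acyclic}]\le1-\pi+J^{-1/2}\le C(w+u).
\]
This is also true if $\pi\le0$.

Together with Proposition~\ref{prop:rare}(a), we obtain
\begin{equation}\label{eq:bm}
b_m\le C(w+u)s_m+e^{-cn}.
\end{equation}
If $m+1>\eta n$, then \eqref{eq:bm} holds simply because $b_m\le s_m$ and $u\ge\eta/2$. For $m\le w^{-2}$ we have $u\le n^{-1/3}\le w$, and for larger $m$ we have $u\le\gamma/\sqrt m\le\gamma w$. So $w+u\le(2+\gamma)w$. Now apply Proposition~\ref{prop:stable}. Decreasing $c$ absorbs the factor $2+\gamma$. It also absorbs the last term of \eqref{eq:bm}, since $\gamma^2\le4n$ and $w(m+1)^{-1/2}\ge1/n$.
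\end{proof}

\begin{prop}\label{prop:unique}
With probability at least $1-e^{-cn}$ there is exactly one maximal cube, and it contains every attractor.
\end{prop}

\begin{proof}
Let $\eta'\le\eta/4$ be a small constant. We first exclude two stable cubes $y,y'$ of dimension at most $\eta'n$ that give opposite Boolean values to $d>\eta n/2$ nodes. Given such cubes, choose $x\in y$ and $x'\in y'$ that agree on $S=U(y)\cup U(y')$. They are at Hamming distance $d$, and $f_v(x)=x_v$ and $f_v(x')=x'_v$ for all $v\notin S$.

For fixed states at distance $d=zn$, the probability that $f_v(x)\ne f_v(x')$ is $h=\theta_1(1-(1-z)^K)\le1/2$. Since $\theta_1\le1/K$,
\[
z-h\ge\int_0^z\bigl(1-(1-t)^{K-1}\bigr)\,dt\ge z^2/2.
\]
By symmetry of the signs, a fixed triple $(x,x',S)$ has the stated property with probability
\[
(h/2)^d\bigl((1-h)/2\bigr)^{n-d-|S|}\le4^{|S|}2^{-n}h^d(1-h)^{n-d}.
\]
For each $d$, the sum over all triples is at most
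\[
e^{\ent(2\eta')n}4^{2\eta'n}\Pr[\Bin(n,h)=d]\le e^{\ent(2\eta')n}4^{2\eta'n}e^{-z^4n/2}.
\]
Since $z>\eta/2$, the total is at most $e^{-cn}$ if $\eta'$ is small enough.

By Propositions~\ref{prop:stable} and~\ref{prop:rare}, we may also exclude stable cubes of dimension in $(\eta'n,M]$, leaky stable cubes, and hulls that are not small. Every attractor then lies in a maximal cube. Let $y,y'$ be maximal, and let $S$ consist of the nodes that are free in either cube or receive opposite values. Then $|S|\le\eta n$. The cube $y^S$ contains $y$ and $y'$, and hence so does $f^*(y^S)$. Thus $f_v^*(y^S)=*$ for all $v\in S$. By Lemma~\ref{lem:extend}, $y^{\cl_y(S)}$ is stable. It is small and contains both cubes, so $y=y'$.
\end{proof}

\subsection{The Network of the non-Core Nodes}\label{sec:noncore}

Fix a cube $y$ of dimension $1\le m\le M$ and condition on its being stable. Substituting the values of $y$ leaves the \emph{reduced network} on $U=U(y)$. Its attractors are exactly the attractors of $f$ inside $y$. Its rules are independent and identically distributed, and their distribution is invariant under negation. A node retains $D\ge1$ slots, whose inputs are independent and uniform in $U$, where by \eqref{eq:g}
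\[
\Pr[D=d]=\binom Kdu^d(1-u)^{K-d}\,\frac{\theta_d}{g(u)}\le Cu^{d-1}.
\]
We can therefore fix $\beta=C_1u$, with $C_1=C_1(K)$, so that
\begin{equation}\label{eq:beta}
\E\binom Dd\le\beta^{d-1}\qquad(2\le d\le K).
\end{equation}
A node is a \emph{wire} if $D=1$ and a \emph{gate} otherwise. A wire copies or negates its input, with equal probability. Writing $q=\Pr[D\ge2]$, we get from \eqref{eq:beta} that
\[
q\le\beta,\qquad\E[D]\le1+\beta,\qquad\E[D\ind\{D\ge2\}]\le2\beta.
\]
A \emph{loop} is a directed cycle of wires, possibly of length one. It is \emph{positive} if it has an even number of negations, and \emph{negative} otherwise. A gate is \emph{cyclic} if it lies on a directed cycle.

The following lemma is a variant of Richard's bound by feedback vertex sets \cite{Richard}.

\begin{lem}\label{lem:collapse}
Let $H\subseteq U$ contain the inputs of all its nodes, and let $A_H$ count the attractors of the network on $H$, with $A_\emptyset=1$. Suppose that outside $H$ there are $Z$ positive loops and $Y$ cyclic gates. Then the reduced network has at most $A_H2^{Z+Y}$ attractors.
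\end{lem}

\begin{proof}
Choose a representative state in each attractor of $H$. From any state, updates in $H$ lead to a representative. On each loop outside $H$, keep one designated node still and update the others in cyclic order. This leaves one of two configurations. On a positive loop both are unchanged by further updates. On a negative loop, updating the designated node flips it, so a second pass lets us reach a prescribed one of the two.

Leave the cyclic gates outside $H$ untouched. The remaining nodes outside $H$ span no cycle, so we can update each of them once, inputs first. The final state is determined by the representative, one bit per positive loop, and one bit per cyclic gate. Every attractor contains one of these states.
\end{proof}

\begin{lem}\label{lem:loops}
Fix $U'\subseteq U$ of size $m'$. Let $\Lambda$ be the union of the loops contained in $U'$, let $\ell=|\Lambda|$, and let $Z$ count the positive ones. Then
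\[
\Pr[\ell\ge k]=(1-q)^k(m')_k/m^k.
\]
Given $\Lambda$ and the rules outside it, $\E[2^Z]\le\sqrt{2\ell+1}$ and $\Pr[Z=0]\ge1/(2\sqrt{\ell+1})$.
\end{lem}

\begin{proof}
The event $\Lambda=S$ says that $S$ consists of wires whose inputs permute $S$, and that $U'\setminus S$ contains no loop. Under the stated conditioning the permutation is therefore uniform, and the signs are independent and fair.

A uniform permutation of $\ell$ points has on average one invariant set of each size $k\le\ell$. So $\Pr[\ell\ge k]$ is the expected number of $k$-subsets of $U'$ that are unions of loops, namely $\binom{m'}kk!\,((1-q)/m)^k$.

The number of cycles of the permutation has generating function $\prod_{i\le\ell}(i-1+z)/i$. Taking $z=3/2$ and $z=1/2$ gives $\E[2^Z]=\prod_{i\le\ell}(1+\frac1{2i})$ and $\Pr[Z=0]=\prod_{i\le\ell}(1-\frac1{2i})$. Finally, use $(1+\frac1{2i})^2\le\frac{2i+1}{2i-1}$, and $(1-\frac1{2i})^2\ge\frac{i-1}i$ for $i\ge2$.
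\end{proof}

Let $a_m$ be the expected number of attractors of the reduced network, with $a_0=1$.

\begin{prop}\label{prop:noncore}
For $0\le m\le M$ we have $a_m\le C(m+1)^{1/4}e^{Cu\sqrt m}$.
\end{prop}

We postpone the proof to Section~\ref{sec:deferred} and first show how the main results follow.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:all} and Proposition \ref{prop:parallel}}\label{sec:proofs}

Theorem~\ref{thm:all} uses only the weights, so we begin with it. For Theorem~\ref{thm:main}, the upper bound comes from maximal cubes, and the lower bound from stable cubes that contain no other. In that theorem we may assume that $n$ is large, since bounded $n$ is covered by adjusting the constants.

\subsection{The bound for all parameters}

By Lemma~\ref{lem:mass}, $A\le2^{-n}\sum_x\Pi_n(x)$. It suffices to show that $\E[\Pi_n(x)]\le1+n/2$ for each $x$. Define
\[
\Phi_k(\rho)=1/\rho\quad(0<\rho\le1),\qquad\Phi_k(0)=1+(n-k)/2.
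\]
Write $\rho=\rho_{k-1}$ and $\delta=\delta_k$. If $\rho>0$, Lemma~\ref{lem:step}(a) gives
\[
\E_{k-1}[W_k\Phi_k(\rho_k)]\le\frac{1-\rho}\rho+\frac{\rho+\delta/2}{\rho+\delta}\le\frac1\rho=\Phi_{k-1}(\rho).
\]
If $\rho=0$, the event $W_k=2$ contributes $\Phi_k(0)$. The event $W_k=1$ has probability $\delta/2$ and forces $\rho_k\ge\delta$, so it contributes at most $1/2$. The sum is at most $\Phi_{k-1}(0)$.

Thus $\Pi_k\Phi_k(\rho_k)$ is a supermartingale with initial value $1+n/2$. Since $\Phi_n\ge1$, Theorem~\ref{thm:all} follows. \qed

\subsection{The upper bound and the frozen nodes}

Let $y$ be stable and $y'\supseteq y$. Every $v\in U(y)$ automatically satisfies $f_v^*(y')=*=y'_v$. So, given that $y$ is stable, its maximality depends only on the rules outside $U(y)$, and is independent of the reduced network. By Proposition~\ref{prop:rare}(b),
\begin{equation}\label{eq:sum}
\E[A]\le e^{-cn}+\sum_{m=0}^Mb_ma_m.
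\end{equation}
We have $\gamma^2\ge mw^2/2-1$. Indeed, if $m\ge n^{2/3}$ then $\eps+u\ge w$, and otherwise $mw^2\le2m\eps^2+2$. Also $u\sqrt m\le\gamma$. Propositions~\ref{prop:maximal} and~\ref{prop:noncore} now give
\[
b_ma_m\le Cw(m+1)^{-1/4}e^{-c\gamma^2+C\gamma}\le Cw(m+1)^{-1/4}e^{-cmw^2}.
\]
Since $w\le2$, the right side of \eqref{eq:sum} is at most $Cw\cdot w^{-3/2}$. This is the upper bound in Theorem~\ref{thm:main}(a).

On the event of Proposition~\ref{prop:unique}, every core node of the maximal cube is frozen. The probability that more than $tw^{-2}$ nodes are not frozen is therefore at most
\[
e^{-cn}+\sum_{m>tw^{-2}}Cw(m+1)^{-1/2}e^{-cmw^2}\le e^{-cn}+Ce^{-ct}.
\]
This proves Theorem~\ref{thm:main}(c) for $t\le4n$. For larger $t$ we have $tw^{-2}\ge n$, and there is nothing to prove. \qed

\subsection{The lower bound}

Call a stable cube \emph{simple} if every directed cycle of its reduced network is a negative loop. By Lemma~\ref{lem:collapse}, a simple cube $y$ contains exactly one attractor. We claim that its hull $y'$ equals $y$. Otherwise $S=U(y)\setminus U(y')$ is nonempty. Each $v\in S$ has an input in $S$, because $f_v^*(y')\ne f_v^*(y)$. So $S$ contains a negative loop. The stable cube $y'$ gives this loop values that satisfy all its rules, which is impossible. It follows that $A$ is at least the number of simple cubes.

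Let $1\le m\le c_1w^{-2}$, where $c_1=c_1(K)$ is small. Then $m\le M$, $u\sqrt m\le c_1^{3/2}$, and $\gamma\le2$. Let $Y$ be the number of cyclic gates in the reduced network. Counting cycles that start at a gate gives
\[
\E[Y]\le\sum_{k\ge1}\frac{(m)_k}{m^k}\,2\beta(1+\beta)^{k-1}\le2\beta\sum_{k\ge1}e^{\beta k-k(k-1)/(2m)}\le C\beta\sqrt m\le\frac14,
\]
if $c_1$ is small enough. By Lemma~\ref{lem:loops} with $U'=U$, we have $\Pr[\ell\ge3\sqrt m]\le e^{-3}<1/4$. So with probability at least $1/2$, both $Y=0$ and $\ell+1\le4\sqrt m$. These events are determined by $\Lambda$ and the rules outside it, since a cycle through a gate avoids all loops. The same lemma now shows that the cube is simple with probability at least $m^{-1/4}/8$.

If $\lambda\ge1/2$ and $c_1w^{-2}\ge1$, Proposition~\ref{prop:stable} gives
\[
\E[A]\ge c\sum_{1\le m\le c_1w^{-2}}m^{-3/4}\ge c\,w^{-1/2}.
\]
In the remaining cases $w$ is bounded away from zero, and $A\ge1$ suffices. This completes the proof of Theorem~\ref{thm:main}(a). \qed

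\subsection{The limit in the ordered phase}

Fix $p$ with $\lambda<1$. Given that a cube $y$ of dimension $m$ is stable, let $a_m^*$ be the expected number of attractors with hull $y$. By Proposition~\ref{prop:rare}(b),
\[
\E[A]=o(1)+\sum_{m=0}^Ms_ma_m^*.
\]
Theorem~\ref{thm:all}, applied to the reduced network, gives $a_m^*\le1+m/2$. Also $s_m\le Ce^{-c\eps^2m}$. We may therefore take the limit term by term.

The term $m=0$ equals $1$. For fixed $m\ge1$ we have $s_m\to(\lambda m)^me^{-\lambda m}/m!$, and with probability tending to one the reduced network consists of wires. If it has no positive loop, it is simple, and exactly one attractor has hull $y$. If it has a positive loop, every attractor holds that loop in one of its two stable configurations, and so lies in a smaller trap. Hence $a_m^*\to m^{-m}\sum_\phi2^{-\mathrm{cyc}(\phi)}$, where $\phi$ ranges over the maps from an $m$-set to itself and $\mathrm{cyc}(\phi)$ is the number of cycles.

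The standard generating function for mappings \cite[Section II.5]{FlS} is
\[
\sum_{m\ge0}\frac{z^m}{m!}\sum_\phi t^{\mathrm{cyc}(\phi)}=(1-T(z))^{-t}\qquad(0\le z<1/e),
\]
where $T(z)$ is the solution of $T=ze^T$ in $[0,1)$. Take $t=1/2$ and $z=\lambda e^{-\lambda}$, so that $T=\lambda$. This proves Theorem~\ref{thm:main}(b). \qed

\subsection{Parallel updates}

The upper bound $2^n$ in Proposition~\ref{prop:parallel} is trivial. For the lower bound, choose $m$ so that $u=m/n$ tends to a small positive constant. Let $Q$ count the stable cubes of dimension $m$ whose reduced network has a loop of length at least $u^2n$. Lemma~\ref{lem:loops} gives $\Pr[\ell\ge u^2n]\ge e^{-Cu^3n}$ for large $n$. Given $\ell\ge1$, the permutation is a single cycle with probability $1/\ell\ge1/n$. With Proposition~\ref{prop:stable} we get $\E[Q]\ge e^{-Cu^3n}$, where $C$ does not depend on $u$.

The \emph{type} of a pair of cubes $(y,y')$ records how often each of the nine pairs $(y_v,y'_v)$ occurs. The pairs $(f_v^*(y),f_v^*(y'))$ are independent over $v$, with a common distribution that depends only on the type. Sum the probability that both cubes are stable over all pairs of one type. The result is the probability that $n$ independent samples from this distribution have that type, so it is at most $1$. Thus $\E[Q^2]\le(n+1)^9$, and the Cauchy--Schwarz inequality gives $\Pr[Q>0]\ge e^{-Cu^3n}$.

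A stable cube is invariant under parallel updates. Inside it, the $2^j$ configurations of a loop of length $j$ evolve on their own, with periods dividing $2j$. So $Q>0$ implies at least $2^{u^2n}/(2n)$ periodic orbits. For small $u$ we have $u^2\ln2>Cu^3$, and Proposition~\ref{prop:parallel} follows. \qed

\section{Proof of Proposition \ref{prop:noncore}}\label{sec:deferred}

We work in the reduced network on $m\ge1$ nodes. We reveal a set $H$ that contains the inputs of all its nodes, and is large enough that few cycles outside it contain a gate. The weights handle $H$, and a direct count handles the rest. Put
\[
\kappa=36K^2+8e^K,\qquad r=\lceil\kappa\beta m+\sqrt m\,\rceil,\qquad\bar r=r/\sqrt m.
\]
Note that $1\le\bar r\le2+Cu\sqrt m$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}\it
Call an unrevealed node pending if it is an input of a revealed node.\\[3pt]
1. At step $k$, let $v_k$ be the first pending node, or the first unrevealed node if none is pending. Reveal its rule.\\[3pt]
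2. Let $\tau$ be the first step $k\ge\min(r,m)$ after which no node is pending.\\[3pt]
3. Set $H=\{v_1,\dots,v_\tau\}$.
\end{minipage}}
\end{center}

Let $A_H$, $Z$ and $Y$ be as in Lemma~\ref{lem:collapse}.

\begin{lem}\label{lem:inside}
$\E[A_H]\le Ce^{C\bar r}$.
\end{lem}

\begin{lem}\label{lem:outside}
Given the rules revealed up to step $\tau$, we have $\E[2^{Z+Y}]\le Cm^{1/4}$.
\end{lem}

Together with Lemma~\ref{lem:collapse}, these give $a_m\le Cm^{1/4}e^{C\bar r}$, which proves Proposition~\ref{prop:noncore}.

\subsection{Proof of Lemma \ref{lem:inside}}

Apply Section~\ref{sec:weights} to the reduced network, in the order just defined. A $\tau$-attractor is an attractor of $H$ together with a state of the other $m-\tau$ nodes. There are $A_H2^{m-\tau}$ of them, so Lemma~\ref{lem:mass} gives $A_H\le2^{-m}\sum_x\Pi_\tau(x)$. We fix $x$ and bound $\E[\Pi_\tau]$.

Let $D_k$ be the number of slots of $v_k$, and put
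\[
\zeta_k=D_k-1-\ind\bigl\{k>r\text{ and the first input of }v_k\text{ lies in }\{v_1,\dots,v_k\}\bigr\}.
\]
We claim that
\begin{equation}\label{eq:walk}
\tau>t\ge r\quad\text{implies}\quad\zeta_1+\dots+\zeta_t\ge0.
\end{equation}
Let $i\ge0$ be the last time up to $t$ at which no node is pending. Then $i<r$. After step $i+1$ at most $1+\zeta_{i+1}$ nodes are pending, and each later step $k\le t$ increases their number by at most $\zeta_k$. Some node is pending after step $t$, so $\zeta_{i+1}+\dots+\zeta_t\ge0$. The earlier terms are nonnegative, and \eqref{eq:walk} follows.

The first input is uniform and independent of $D_k$. Hence $\E_{k-1}[e^{\zeta_k}]\le e^{\mu_k}$, where
\[
\mu_k=e^K\beta-\frac k{2m}\ind\{k>r\}.
\]
For $2r\le t\le m$ we have $\beta\le t/(2\kappa m)$, and so
\begin{equation}\label{eq:drift}
\sum_{k\le t}\mu_k\le e^K\beta t-\frac{t^2-r^2}{4m}\le\frac{t^2}{16m}-\frac{3t^2}{16m}=-\frac{t^2}{8m}.
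\end{equation}
The variable $\psi=e^{\zeta_k-\mu_k}$ does not depend on the sign of the rule of $v_k$. It is at most $e^K$ and has conditional mean at most $1$. The same is true of $\psi=1$. Apply Lemma~\ref{lem:step}(c) with $z=1$ and $\alpha=\sqrt m$. For every fixed $t\ge0$, it shows that
\[
L_k=\Pi_k\exp\Bigl(-\sqrt m\,\rho_k-\frac{e^Kk}{\sqrt m}+\sum_{i\le\min(k,t)}(\zeta_i-\mu_i)\Bigr)
\]
is a nonnegative supermartingale with $L_0=1$. Thus $\E[L_\tau]\le1$.

The states of $R_k(x)$ differ only at $v_1,\dots,v_k$. A rule that is nonconstant on this set must have an input among these nodes, so $\rho_k\le Kk/m$. Put $C_2=K+e^K$. Taking $t=0$ gives
\[
\E[\Pi_\tau\ind\{\tau\le2r\}]\le e^{2C_2\bar r}.
\]
For $j\ge2$, take $t=jr$ and use \eqref{eq:walk} and \eqref{eq:drift}. Since $\bar r\ge1$,
\[
\E[\Pi_\tau\ind\{jr<\tau\le(j+1)r\}]\le e^{C_2(j+1)\bar r-j^2\bar r^2/8}\le Ce^{-j^2/16}.
\]
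Summing over $j$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:outside}}

We may assume that $U'=U\setminus H$ is nonempty. Its rules are still independent with their original distribution. Its size $m'$ is at most $(1-\nu)m$, where $\nu=r/m\ge\max(\kappa\beta,m^{-1/2})$. Lemma~\ref{lem:loops} gives $\E[\ell]\le\sum_{k\ge1}(1-\nu)^k=(1-\nu)/\nu$. By Jensen's inequality,
\begin{equation}\label{eq:Z}
\E[2^Z]\le\sqrt{2/\nu}\le\sqrt2\,m^{1/4}.
\end{equation}

Call $S\subseteq U'$ a \emph{knot} if it contains a gate and induces a strongly connected digraph with at least one arc. Let $\chi(S)=2^j$ if $S$ is a knot with $j$ gates, and $\chi(S)=0$ if $S$ is not a knot. A cycle that meets $H$ lies in $H$. So the strong components of the cyclic gates in $U'$ are disjoint knots, and they avoid all loops. Therefore
\[
2^{Z+Y}\le\sum_{\mathcal S}2^{Z(\mathcal S)}\prod_{S\in\mathcal S}\chi(S),
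\]
where $\mathcal S$ ranges over families of disjoint nonempty subsets of $U'$, and $Z(\mathcal S)\le Z$ counts the positive loops in $U'$ that avoid them. The factors of each term depend on disjoint sets of rules. Taking expectations gives
\[
\E[2^{Z+Y}]\le\E[2^Z]\,\exp\Bigl(\sum_S\E[\chi(S)]\Bigr).
\]
In view of \eqref{eq:Z}, it suffices to prove that $\sum_S\E[\chi(S)]\le1$.

The \emph{pattern} of a knot $S$ lists, for each $v\in S$, its inputs in $S$ in the order of their slots. Let $d_v\ge1$ be the length of this list, let $s=|S|$, and let $t=\sum_v(d_v-1)$. Then $s+t\le Ks$. To count patterns, choose a root in $S$ and run a breadth-first search along inputs. The set, the pattern and the root are determined by four pieces of data.
\begin{itemize}
\item The nodes in order of discovery: $(m')_s$ choices.
\item The lengths $d_v$: at most $\binom{s+t-1}t$ choices.
\item The positions of the $t+1$ list entries that discover no new node. The last entry examined is among them, since every list is nonempty. This gives at most $\binom{s+t-1}t$ choices.
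\item The values of these entries. One of them is the root, so there are at most $(t+1)s^t$ choices.
\end{itemize}
Each pattern is counted $s$ times. Using $t+1\le2^t$, the number of patterns with parameters $s,t$ is at most
\[
\frac{(m')_s}s\cdot\frac{(2K^2s^3)^t}{(t!)^2}.
\]

Consider the probability that a node has a prescribed list of length $d$, counted twice if the node is a gate. By \eqref{eq:beta}, this is at most $(2\beta)^{d-1}/m^d$ for $d\ge2$. For $d=1$ it is at most $(1+4\beta)/m$, of which gates contribute at most $4\beta/m$. A pattern thus contributes at most $m^{-s}e^{4\beta s}(2\beta/m)^t$. When $t=0$, the requirement that some node be a gate gives the bound $4\beta s\,m^{-s}e^{4\beta s}$. Hence
\[
\sum_S\E[\chi(S)]\le\sum_{s=1}^{m'}\frac{(m')_s}{s\,m^s}\,e^{4\beta s}\Bigl(4\beta s+\sum_{t\ge1}\frac{(4K^2\beta s^3/m)^t}{(t!)^2}\Bigr).
\]
The inner sum equals
\[
\sum_{t\ge1}\frac{(8K^2\beta s)^t}{t!}\cdot\frac{(s^2/(2m))^t}{t!}\le8K^2\beta s\,e^{8K^2\beta s}\,e^{s^2/(2m)}.
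\]
Moreover $(m')_s/m^s\le e^{-\nu s-s(s-1)/(2m)}\le2e^{-\nu s-s^2/(2m)}$. Since $4+8K^2\le9K^2$ and $\nu\ge36K^2\beta$, we conclude that
\[
\sum_S\E[\chi(S)]\le18K^2\beta\sum_{s\ge1}e^{-(\nu-9K^2\beta)s}\le\frac{36K^2\beta}\nu\le1.
\]
This proves the lemma. \qed

\end{document}
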